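\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def \TC {{\rm TC}}
\def \EP {\mathsf{N}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{The Optimal Capacity Gap for Gaussian Relay Networks with Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multicast over Gaussian relay networks in which the channels
leaving a node are orthogonal and the signals entering a node add.
Nam, Chung, and Lee showed that the capacity is within $\sum_v \log
K_v$ of a relaxed cut-set bound, where $K_v$ is the in-degree of node
$v$. We determine the best possible loss per node up to $O(1/K)$. For
a node of in-degree $K$ it is $\frac12 \log (\kappa K + O(1))$, where
$\kappa = (\sqrt5-2)e^{(\sqrt5-1)/2}$ for the relaxed bound and
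$\kappa = e/8$ for the cut-set bound itself. The achievability holds
for all topologies and powers, and uses distributed decode-forward
with weakly correlated inputs. The converse rests on entropy
inequalities that weigh the beamforming gain against the dependence
among the relays. We also show that the largest gap over networks with
$N$ nodes is $\frac N2 \log \frac{N}{\log N} + O(N)$, even when there
is only one destination.
\end{abstract}

\section{Introduction} \label{SEC:Intro}

Since the capacity of a Gaussian relay network is rarely known, much
work has gone into bounding its distance from the cut-set bound
\cite{CoverText}. Avestimehr, Diggavi, and Tse \cite{ADT} bounded this
distance independently of the channel gains. For $N$ single-antenna
nodes, noisy network coding \cite{NNC} reduced the gap to $0.63N$ bits
and distributed decode-forward \cite{DDF} to $0.5N$ bits. Linear
growth in $N$ cannot be avoided \cite{CourtadeOzgur, WuOzgur}.

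Nam, Chung, and Lee \cite{NCL} considered {\em relay networks with
interference}, where a node sends a separate signal on each outgoing
edge and receives through a multiple-access channel (MAC). Their main
theorem states that nested lattice codes achieve a multicast rate
within
\begin{equation}
\sum_{v \neq s} \log K_v \label{EQ:OldGap}
\end{equation}
of a relaxed cut-set bound, where $s$ is the source and $K_v$ is the
in-degree of node $v$.

The later general schemes do not remove the dependence on the degrees,
because in this model a node has one transmit antenna per outgoing
edge. They do lower the coefficient. If the quantizers of noisy
network coding are tuned in the manner of \cite{Kolte}, with noise
variance $1/K_v$ at node $v$, the gap becomes $\frac12 \sum_v \log
(K_v+1)$. For a single destination, decoding all messages at each MAC
and routing over the resulting polymatroidal network
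\cite{LawlerMartel, KannanViswanath} gives $\frac12 \sum_v \log K_v$.
Both schemes use independent inputs, and $\frac12 \log K_v$ is the
beamforming gain that they give up. To our knowledge, it was not known
how much of this gain can be recovered in a general network, or
whether the gap per node has to grow with the degree at all. In the
symmetric diamond network, for example, the gap is bounded
independently of the number of relays \cite{NiesenDiggavi}.

In this paper, we answer both questions. A constant factor of the
beamforming gain can always be recovered, no more can be guaranteed,
and we find the factor. The optimal loss at a node of in-degree $K$ is
$\frac12 \log (\kappa K + O(1))$, with $\kappa \approx 0.438$ for the
upper bound of \cite{NCL} and $\kappa \approx 0.340$ for the cut-set
bound.

Our coding scheme is a form of distributed decode-forward, which is
due to Lim, Kim, and Kim \cite{DDF}. We need it for multicast with
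correlated inputs, and we give a short direct analysis in which the
source samples from a posterior distribution, as in the likelihood
encoder \cite{SongCuffPoor}. The improvement comes from correlating
the inputs of each MAC at order $1/K$.

The converse starts from the fact that dependence among relays wastes
the capacity of the links that feed them. This was exploited for
diamond networks in \cite{KangLiu, BK, BKS}, with an auxiliary
variable in the style of Ozarow \cite{Ozarow}, and it also appears in
the recent work \cite{Wydaeghe} on computability. We combine Ozarow's
device with transport to a Gaussian vector, a tool familiar from
\cite{Talagrand, Rioul}. The resulting inequalities do not depend on
the dimension, so they apply to many MACs that share the same
transmitters, and they are sharp as $K$ grows.

The model and the two upper bounds are recalled in Section
\ref{SEC:Model}. Section \ref{SEC:Gaussian} states and proves the main
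theorem. Section \ref{SEC:Unicast} treats a single destination and the
dependence on the number of nodes, and Section \ref{SEC:Conclusion}
lists what remains open. The entropy inequalities are proved in the
Appendix.

\section{Relay networks with interference} \label{SEC:Model}

\subsection{System model and notations}

We use the model of \cite{NCL}. The network is a finite directed graph
$(V,E)$, possibly with cycles. The source $s$ has no incoming edge,
and the nodes of the destination set $D \not\ni s$ have no outgoing
edge. Let $\Delta(v) = \{u : (u,v) \in E\}$ and $K_v = |\Delta(v)|$.
We assume $K_v \geq 1$ for $v \neq s$. At time $t$, node $v \neq s$
receives
\begin{equation*}
Y_v^{(t)} = \sum_{u \in \Delta(v)} X_{u,v}^{(t)} + Z_v^{(t)} \text,
\end{equation*}
where the noises are independent standard Gaussian variables. The
input on edge $(u,v)$ has power at most $P_{u,v} > 0$, averaged over
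the length of the code. A cut is a set $S \ni s$ whose complement
$S^c$ meets $D$. We write $\Gamma$ for the set of cuts and
$\Delta_S(v) = \Delta(v) \cap S$.

Logarithms are natural, and $C(x) = \frac12 \log(1+x)$. The total
correlation $\TC(O_B)$ of a family $O_B = (O_u)_{u \in B}$ is the
relative entropy between its joint law and the product of its
marginals. When the entropies are finite, it equals $\sum_{u \in B}
h(O_u) - h(O_B)$. It is nonnegative and supermodular in $B$, and hence
superadditive over disjoint sets. The conditional entropy power of an
$n$-dimensional vector is
\begin{equation*}
\EP({\bf Y}|O) = \frac{1}{2\pi e}\, e^{\frac2n h({\bf Y}|O)} \text.
\end{equation*}
The symbol $\avg$ denotes a uniform average over a finite set.

\subsection{Coding and cut-set bounds}

The inputs of the source are functions of a uniform message $W$, and
the inputs of a relay are functions of its past observations. The
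multicast capacity $C^*$ is the supremum of the rates at which all
destinations can decode $W$ with vanishing error probability. It
satisfies $C^* \leq \bar C_2 \leq \bar C_1$, where
\begin{align*}
\bar C_1 &= \min_{S \in \Gamma} \sum_{v \in S^c} C \Bigg( \Bigg(
\sum_{u \in \Delta_S(v)} \sqrt{P_{u,v}} \Bigg)^2 \Bigg) \text, \\
\bar C_2 &= \max_{p(x_{V,V})} \min_{S \in \Gamma} I(X_{S,V}; Y_{S^c} |
X_{S^c,V}) \text.
\end{align*}
Here $X_{S,V}$ collects the inputs on all edges leaving nodes of $S$,
and the maximum is subject to $E X_{u,v}^2 \leq P_{u,v}$. Thus $\bar
C_2$ is the cut-set bound, and $\bar C_1$ is the relaxed cut-set bound
of \cite[Theorem 1]{NCL}.

\section{Capacity gap of Gaussian relay networks with interference}
\label{SEC:Gaussian}

For $K \geq 2$ and $\lambda \geq 0$, let
\begin{equation*}
\alpha_1 = \max_{1 \leq a \leq K}
\frac{a(1+\lambda)^{K-a+1}}{1+K\lambda} \text, \quad
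\alpha_2 = \max_{1 \leq a \leq K}
\frac{a(1+\lambda)^{K-a+1}}{(1+a\lambda)(1+(K-a)\lambda)} \text, \quad
\delta = \frac{(1+\lambda)^K}{1+K\lambda} \text,
\end{equation*}
where $a$ is an integer. Put $g_i(K) = \min_{\lambda \geq 0} (\alpha_i
+ \delta)$ and $g_i(1) = 1$. Finally, let
\begin{equation*}
\kappa_1 = (\sqrt5 - 2)\, e^{(\sqrt5-1)/2} = 0.4379\ldots \text,
\qquad \kappa_2 = \frac e8 = 0.3397\ldots \text.
\end{equation*}

\begin{theorem} \label{TH:Main}
Let $i \in \{1,2\}$.

\noindent a) Every Gaussian relay network with interference satisfies
\begin{equation}
\bar C_i - C^* \leq \sum_{v \neq s} \frac12 \log g_i(K_v) \text,
\label{EQ:Gap}
\end{equation}
and we have $g_1(K) \leq \kappa_1 K + 2.64$ and $g_2(K) \leq \kappa_2
K + 3.15$.

\noindent b) For every $K \geq 5$ and $M \geq 1$, there is a network
consisting of the source, $K$ relays of in-degree one, $M$ relays of
in-degree $K$, and at most $2^K$ destinations, for which
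\begin{equation}
\bar C_i - C^* \geq \frac M2 \log (\kappa_i K - 1) \text.
\label{EQ:Converse}
\end{equation}
For $i=2$, two destinations suffice.
\end{theorem}

\begin{remark}
Suppose that $\bar C_i - C^* \leq \sum_{v \neq s} \gamma(K_v)$ holds
for all networks, for some function with $\gamma(K) = o(K)$. Dividing
(\ref{EQ:Converse}) by $M$ and letting $M \to \infty$ gives $\gamma(K)
\geq \frac12 \log(\kappa_i K - 1)$ for all $K \geq 5$. Hence the loss
per node in (\ref{EQ:Gap}) is optimal up to an additive $O(1/K)$.
\end{remark}

\begin{remark}
We have $g_2 \leq g_1$. The choices $\lambda = \frac12, \frac12,
\frac13$ give $g_1(2) \leq 2.625$, $g_1(3) \leq 3.15$, and $g_1(4)
\leq 3.641$. The losses at these degrees are thus at most $0.70$,
$0.83$, and $0.94$ bit, against $1$, $1.58$, and $2$ bits in
(\ref{EQ:OldGap}). Together with part a), this shows that $g_1(K) <
K+1$ for all $K$ and $g_1(K) < K$ for all $K \geq 4$. So
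(\ref{EQ:Gap}) improves on (\ref{EQ:OldGap}) and on the noisy network
coding bound at every degree $K \geq 2$, and on the single-destination
polymatroidal bound at every degree $K \geq 4$.
\end{remark}

We prove part a) in Sections \ref{SEC:UB}--\ref{SEC:Gap} and part b)
in Section \ref{SEC:Converse}.

\subsection{Upper bound} \label{SEC:UB}

For a positive semidefinite matrix $\Sigma$ and a set $A$ of its
indices, let
\begin{equation*}
\sigma^2_\Sigma(A) = \min \{ z^T \Sigma z : z_u = 1 \text{ for all } u
\in A \} \text.
\end{equation*}
If $X$ has second-moment matrix $\Sigma$, this is the least
mean-square error in estimating $\sum_{u \in A} X_u$ linearly from the
coordinates outside $A$. For centered Gaussian $X$, it is the
conditional variance. By the definition, $\sigma^2_\Sigma(\emptyset) =
0$ and
\begin{equation}
\sigma^2_{\Sigma + \Sigma'}(A) \geq \sigma^2_\Sigma(A) +
\sigma^2_{\Sigma'}(A) \text. \label{EQ:Superadd}
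\end{equation}

Let $\Sigma_v$ be the second-moment matrix of the inputs to node $v$.
Subadditivity of entropy and the Gaussian maximum entropy bound give
\begin{equation*}
I(X_{S,V}; Y_{S^c} | X_{S^c,V}) \leq \sum_{v \in S^c} C \left(
\sigma^2_{\Sigma_v} (\Delta_S(v)) \right) \text,
\end{equation*}
with equality for centered Gaussian inputs that are independent across
the MACs. By (\ref{EQ:Superadd}), increasing a diagonal entry does not
decrease the right side. Therefore
\begin{equation}
\bar C_2 = \max_{(\Sigma_v)} \min_{S \in \Gamma} \sum_{v \in S^c} C
\left( \sigma^2_{\Sigma_v} (\Delta_S(v)) \right) \text,
\label{EQ:Cutset}
\end{equation}
where each $\Sigma_v$ is positive semidefinite with diagonal
$(P_{u,v})_{u \in \Delta(v)}$.

\subsection{Local codes for a Gaussian MAC} \label{SEC:Local}

Fix $v \neq s$. A {\em local code} at $v$ consists of a rate $r_v > 0$
and, for each $n$, jointly distributed vectors ${\bf U}$ and ${\bf
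X}_u$, $u \in \Delta(v)$, in $\mathbb{R}^n$. We require the following
as $n \to \infty$.

\begin{itemize}
\item[P1)] $\Pr \{ \|{\bf X}_u\|^2 > n P_{u,v} \} \to 0$ for each $u$.

\item[P2)] For $B \subseteq \Delta(v)$ and $\chi \in \{0,1\}$,
consider the subfamily made of ${\bf X}_u$, $u \in B$, together with
${\bf U}$ if $\chi = 1$. It has a density $\ell$ with respect to the
product of its marginals, and $\frac1n \log \ell$, evaluated at the
subfamily, converges in probability to a constant $J_v(B,\chi)$. This
constant is a supermodular function of the subfamily.

\item[P3)] Place ${\bf U}$ at a uniform position in a list of length
$\lceil e^{nr_v} \rceil$ whose other entries are independent copies of
${\bf U}$. The position can be recovered from the list and ${\bf Y} =
\sum_u {\bf X}_u + {\bf Z}$ with probability tending to one.
\end{itemize}
The {\em value} of the local code is the submodular function
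\begin{equation*}
\psi_v(B,\chi) = \chi r_v - J_v(B,\chi) \text.
\end{equation*}
We use two kinds of local codes.

\vspace{2mm}{\bf \em Nodes of in-degree one}\vspace{2mm}

Let $P$ be the power of the incoming edge. Take ${\bf U} = {\bf X}_u$
uniform over the distinct codewords of a reliable Gaussian channel
code of rate $(1-\epsilon) C(P)$, and let $r_v = (1-2\epsilon)C(P)$.
The receiver decodes ${\bf U}$, which with high probability occurs
only once in the list. The function $J_v$ equals $(1-\epsilon)C(P)$ on
the whole pair and zero otherwise. As $\epsilon \to 0$, the value
tends to $C(P)$ at $(B,\chi) = (\emptyset,1)$ and to zero elsewhere.

\vspace{2mm}{\bf \em Gaussian local codes}\vspace{2mm}

Let $\Sigma'$ be positive definite with diagonal $(P_{u,v})_u$, and
let $q > 0$. Take the coordinates of the vectors to be independent
copies of
\begin{equation*}
X \sim \mathcal{N}(0,(1-\epsilon)\Sigma') \text, \qquad U = \sum_u X_u
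+ \sqrt q\, Z' \text,
\end{equation*}
with $Z'$ an independent standard Gaussian, and let $r_v =
(1-\epsilon) I(U;Y)$. Properties P1 and P2 follow from the law of
large numbers, with $J_v$ the single-letter total correlation.
Property P3 is the random coding theorem for the channel from $U$ to
$Y$.

Let $d_B$ be the determinant of the correlation matrix of $X_B$, with
$d_\emptyset = 1$, and let $A = \Delta(v) \setminus B$. Then $J_v(B,0)
= -\frac12 \log d_B$ and $J_v(B,1) = J_v(B,0) + I(U;X_B)$. Also,
$I(U;Y) - I(U;X_B) = h(U|X_B) - h(U|Y)$, and $U - Y$ has variance
$1+q$. Hence, in the limit $\epsilon \to 0$,
\begin{equation}
\psi_v(B,0) = \frac12 \log d_B \text, \qquad \psi_v(B,1) \geq \frac12
\log \frac{(\sigma^2_{\Sigma'}(A) + q)\, d_B}{1+q} \text.
\label{EQ:Value}
\end{equation}
Since the capacity is a supremum, we may use the limiting values of
both kinds of codes in the theorem below.

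\subsection{Achievable multicast rate} \label{SEC:Ach}

Given a local code at every node $v \neq s$, define for $T, T'
\subseteq V \setminus \{s\}$
\begin{equation*}
\Phi(T,T') = \sum_{v \neq s} \psi_v \left( \Delta(v) \cap T, {\bf
1}\{v \in T'\} \right) \text.
\end{equation*}

\begin{theorem} \label{TH:Ach}
For any choice of local codes, $C^* \geq \min_{S \in \Gamma}
\Phi(S^c,S^c)$.
\end{theorem}

This is a distributed decode-forward rate \cite{DDF}. The rest of this
subsection proves it. We send one of $\lceil e^{nLR} \rceil$ messages
in $L$ blocks of length $n$.

\vspace{2mm}{\bf \em Time-expanded network}\vspace{2mm}

For each $v \neq s$ and each block $k = 1,\ldots,L$, take an
independent copy $({\bf U}_{v,k}, ({\bf X}_{u,v,k})_u)$ of the vectors
of the local code at $v$. Let $\mathcal{V} = \{ v[k] : v \neq s,\ 0
\leq k \leq L \}$. To $z = v[k]$ we assign the tuple
\begin{equation*}
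\Xi_z = \left( {\bf U}_{v,k}, ({\bf X}_{v,w,k+1})_{w : (v,w) \in E}
\right) \text,
\end{equation*}
leaving out vectors whose block number is not in $\{1,\ldots,L\}$. The
vectors within one $\Xi_z$ are independent, since they come from
different copies. Let $\Xi_s$ collect all the vectors ${\bf
X}_{s,w,k}$.

Put $m_{v[0]} = 1$ and $m_{v[k]} = \lceil e^{nr_v} \rceil$ for $k \geq
1$. For $T \subseteq \mathcal{V}$, let $m_T = \prod_{z \in T} m_z$ and
$T_k = \{v : v[k] \in T\}$. Let $\ell_T$ be the density of $\Xi_T =
(\Xi_z)_{z \in T}$ with respect to the product of the laws of the
$\Xi_z$. It is a product of densities from P2, so
\begin{equation}
\frac1n \log \frac{m_T}{\ell_T(\Xi_T)} \to \sum_{k=1}^L
\Phi(T_{k-1},T_k) \quad \text{in probability.} \label{EQ:Limit}
\end{equation}

\vspace{2mm}{\bf \em Encoding}\vspace{2mm}

Draw independent uniform indices $I_z \in \{1,\ldots,m_z\}$, $z \in
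\mathcal{V}$, and write ${\bf I} = (I_z)_z$. The codebook
$\mathcal{C}$ contains a list $\Xi_z(1), \ldots, \Xi_z(m_z)$ for each
$z$. We set $\Xi_z(I_z) = \Xi_z$ and fill the other positions with
independent copies of $\Xi_z$. For each message $w$, draw $({\bf
I}(w), \Xi_s(w))$ from the conditional law of $({\bf I},\Xi_s)$ given
$\mathcal{C}$, conditionally independently over $w$. These draws and
$\mathcal{C}$ are known to all nodes.

To convey $w$, the source sends the vectors in $\Xi_s(w)$. In block
$k+1$, relay $v$ sends the input vectors in $\Xi_{v[k]}(\hat
I_{v[k]})$, where $\hat I_{v[0]} = 1$ and the later estimates are
defined next. A vector that violates its power constraint is replaced
by zero.

\vspace{2mm}{\bf \em Decoding}\vspace{2mm}

After block $k$, node $v$ applies the decoder of P3 to the ${\bf
U}$-entries of the list of $v[k]$ and obtains $\hat I_{v[k]}$. After
block $L$, destination $d$ looks for the unique $w$ such that
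$I_{d[k]}(w) = \hat I_{d[k]}$ for all $k$.

\vspace{2mm}{\bf \em Calculation of the probability of
error}\vspace{2mm}

For the transmitted message $w$, the triple $(\mathcal{C}, {\bf I}(w),
\Xi_s(w))$ has the same law as $(\mathcal{C}, {\bf I}, \Xi_s)$, and we
identify the two. By P1, P3, and induction on $k$, with probability
tending to one no vector is replaced and all indices are decoded
correctly. It remains to rule out a second message with the same
indices at some destination $d$.

Let $\mathcal{V}_d = \{d[0], \ldots, d[L]\}$. For an index vector
${\bf i}$, let $\ell({\bf i}) = \ell_{\mathcal{V}} ((\Xi_z(i_z))_z)$.
This is the density of $\mathcal{C}$ given ${\bf I} = {\bf i}$, with
respect to the law under which all entries are independent. The
unconditional density is $\mathcal{L} = m_{\mathcal{V}}^{-1} \sum_{\bf
i} \ell({\bf i})$. By Bayes' rule, given $(\mathcal{C},{\bf I})$, any
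one other message agrees with ${\bf I}$ on $\mathcal{V}_d$ with
probability
\begin{equation*}
p_d = \frac{1}{m_{\mathcal{V}} \mathcal{L}} \sum_{{\bf i} :\, i_z =
I_z \text{ for } z \in \mathcal{V}_d} \ell({\bf i}) \text.
\end{equation*}
Since $\mathcal{L}$ is the density of the actual law, $\Pr \{
\mathcal{L} < 1/n \} \leq 1/n$. Group the terms of the sum by the set
$T = \{z : i_z = I_z\}$. There are at most $m_{\mathcal{V}}/m_T$ terms
for each $T$. Given ${\bf I}$ and $\Xi_{\mathcal{V}}$, each has mean
$\ell_T(\Xi_T)$, because its entries outside $T$ are independent
copies. By Markov's inequality, with probability at least $1 - 2/n$,
\begin{equation}
p_d \leq n^2 \sum_{T \supseteq \mathcal{V}_d}
\frac{\ell_T(\Xi_T)}{m_T} \text. \label{EQ:Collision}
\end{equation}

We bound the limit in (\ref{EQ:Limit}) by uncrossing, as in \cite{ADT,
NCL}. Replacing $T_0$ by $T_L$ changes the sum by at most $c_0 = 2
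\max |\Phi|$. Now view the $L$ pairs $(T_{k-1},T_k)$ as subsets of two
disjoint copies of $V \setminus \{s\}$, on which $\Phi$ is submodular.
Replacing two incomparable sets by their union and intersection does
not increase the sum, and it preserves the number of sets containing
each element. It also increases the sum of the squared cardinalities,
so the process ends in a chain. This chain consists of the pairs
$(T^{(j)},T^{(j)})$, $1 \leq j \leq L$, where $T^{(j)}$ is the set of
nodes lying in at least $j$ of $T_1,\ldots,T_L$. Each $T^{(j)}$
contains $d$ and not $s$. Thus, for $T \supseteq \mathcal{V}_d$,
\begin{equation}
\sum_{k=1}^L \Phi(T_{k-1},T_k) \geq L \min_{S \in \Gamma}
\Phi(S^c,S^c) - c_0 \text. \label{EQ:Uncross}
\end{equation}

If $R < \min_S \Phi(S^c,S^c) - c_0/L$, then
(\ref{EQ:Limit})--(\ref{EQ:Uncross}) give $e^{nLR} p_d \to 0$ in
probability. The probability of a second matching message is at most
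$E \min\{1, e^{nLR} p_d\}$, which tends to zero. Some realization of
the random code does as well as the average, and letting $L$ grow
proves Theorem \ref{TH:Ach}.

\subsection{Gap between the upper and lower bounds} \label{SEC:Gap}

\begin{lemma} \label{LEM:Local}
Fix $v \neq s$, write $P_u = P_{u,v}$, and let $\Sigma$ be positive
semidefinite with diagonal $(P_u)_u$. For $A \subseteq \Delta(v)$, put
$\tau_1(A) = (\sum_{u \in A} \sqrt{P_u})^2$ and $\tau_2(A) =
\sigma^2_\Sigma(A)$. For each $i \in \{1,2\}$, there are local codes
whose limiting value satisfies, for all $B$ and $\chi$,
\begin{equation*}
\psi_v(B,\chi) \geq \chi\, C\left( \tau_i(\Delta(v) \setminus B)
\right) - \frac12 \log g_i(K_v) \text.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
For $K_v = 1$, the first code of Section \ref{SEC:Local} gives
equality. Let $K = K_v \geq 2$, and let $\lambda$ attain $g_i(K)$. If
$i=1$, the claim does not involve $\Sigma$, and we take $\Sigma =
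(\sqrt{P_u P_{u'}})_{u,u'}$. In both cases, we use the Gaussian local
code with
\begin{equation*}
\Sigma' = \frac{{\rm diag}(P_u) + \lambda \Sigma}{1+\lambda} \text,
\qquad q = \frac{\delta}{\alpha_i} \text.
\end{equation*}
Let $A = \Delta(v) \setminus B$, $a = |A|$, $j = |B|$, and $P_A =
\sum_{u \in A} P_u$. The eigenvalues of the correlation matrix of
$\Sigma$ restricted to $B$ are nonnegative and sum to $j$. Hence
\begin{equation}
d_B \geq \frac{1 + j\lambda}{(1+\lambda)^j} \geq \frac1\delta \text,
\label{EQ:Det}
\end{equation}
where the second step holds because the middle term is nonincreasing
in $j$. We claim that
\begin{equation}
\sigma^2_{\Sigma'}(A)\, d_B \geq \tau_i(A)/\alpha_i \text.
\label{EQ:Claim}
\end{equation}
This is trivial for $a=0$. For $a \geq 1$, note that $\tau_2(A) \leq
\tau_1(A) \leq a P_A$.

If $i=1$, then $\Sigma'$ is the covariance of $X_u =
\sqrt{P_u/(1+\lambda)}\, (\zeta_u + \sqrt\lambda\, \zeta)$, where
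$\zeta$ and the $\zeta_u$ are independent standard Gaussians. The
variance of $\zeta$ given $X_B$ is $1/(1+j\lambda)$, so
\begin{equation*}
\sigma^2_{\Sigma'}(A) = \frac{1}{1+\lambda} \left( P_A + \frac{\lambda
\tau_1(A)}{1+j\lambda} \right) \geq \frac{(1+K\lambda)\,
\tau_1(A)}{a(1+\lambda)(1+j\lambda)} \text.
\end{equation*}
If $i=2$, then (\ref{EQ:Superadd}) gives
\begin{equation*}
\sigma^2_{\Sigma'}(A) \geq \frac{P_A + \lambda \tau_2(A)}{1+\lambda}
\geq \frac{(1+a\lambda)\, \tau_2(A)}{a(1+\lambda)} \text.
\end{equation*}
In both cases, multiplying by the first bound in (\ref{EQ:Det}) yields
(\ref{EQ:Claim}).

By (\ref{EQ:Det}) and (\ref{EQ:Claim}), $(\sigma^2_{\Sigma'}(A) + q)
d_B \geq (\tau_i(A) + 1)/\alpha_i$. Since $\alpha_i(1+q) = \alpha_i +
\delta = g_i(K)$, the case $\chi=1$ follows from (\ref{EQ:Value}). The
case $\chi = 0$ follows from $d_B \geq 1/\delta \geq 1/g_i(K)$.
\end{IEEEproof}

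Apply Lemma \ref{LEM:Local} at every node, with the matrices
$\Sigma_v$ that attain (\ref{EQ:Cutset}). Summing over $v$ and using
Theorem \ref{TH:Ach} gives (\ref{EQ:Gap}).

It remains to estimate $g_i(K)$ for $K \geq 2$. Write $x = a/K$ and
$\varphi = (1+\sqrt5)/2$, so that $1+\varphi = \varphi^2$ and
$\kappa_1 = \varphi^{-3} e^{\varphi-1}$. With $\lambda = \varphi/K$,
\begin{equation*}
\alpha_1 \leq (K+\varphi) \max_{0 \leq x \leq 1} \frac{x
e^{\varphi(1-x)}}{1+\varphi} = \kappa_1 (K+\varphi) \text, \qquad
\delta \leq \frac{e^\varphi}{1+\varphi} \text,
\end{equation*}
and so $g_1(K) \leq \kappa_1 K + 2.64$. With $\lambda = 2/K$ and $z =
2x-1$,
\begin{equation*}
\alpha_2 \leq (K+2) \max_{0 \leq x \leq 1} \frac{x
e^{2(1-x)}}{(1+2x)(3-2x)} = \kappa_2 (K+2) \max_{|z| \leq 1}
\frac{(1+z)e^{-z}}{1 - z^2/4} \text, \qquad \delta \leq \frac{e^2}{3}
\text.
\end{equation*}
The last maximum equals one. Indeed, the function $1 - z^2/4 -
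(1+z)e^{-z}$ has derivative $z(e^{-z} - \frac12)$, so its minimum on
$[-1,1]$ is at $0$ or $1$, where its values are $0$ and $\frac34 -
\frac2e > 0$. Thus $g_2(K) \leq \kappa_2 K + 3.15$, and part a) is
proved.

\subsection{Tightness of the gap} \label{SEC:Converse}

All our examples have three hops. The source is joined to $K$ {\em
feeders}, labeled $1,\ldots,K$, and the edge to feeder $u$ has
capacity $c_u$. Each of $M$ {\em collectors} has an incoming edge of
power $P_u$ from every feeder $u$. Finally, for each set $B$ in a
given family $\mathcal{B}$ of sets of feeders, there is a destination
with incoming edges from all collectors and from the feeders in $B$.
These last edges have a common power $Q$. Write $c(T) = \sum_{u \in T}
c_u$, and let $T^c$ be the complement of $T$ among the feeders.

Use diagonal matrices at the destinations in (\ref{EQ:Cutset}). A cut
crossed by an edge into a destination then has value at least $C(Q)$,
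in either bound. Any other cut has on its far side all collectors and
a set $T$ of feeders that contains a member of $\mathcal{B}$. We take
$Q$ large enough that
\begin{equation}
\bar C_i \geq \min_{T :\, T \supseteq B \text{ for some } B \in
\mathcal{B}} \left\{ c(T) + M\, C(\tau_i(T^c)) \right\} \text.
\label{EQ:ThreeHopCut}
\end{equation}
Here $\tau_i$ is as in Lemma \ref{LEM:Local}, for a matrix $\Sigma$ of
our choice that is used at every collector.

Now consider any code of length $n_0$, and let $n = Mn_0$. Let $O_u$
be the whole observation of feeder $u$. Concatenate its signals to the
$M$ collectors into ${\bf X}_u \in \mathbb{R}^n$, and the observations
of the collectors into ${\bf Y} \in \mathbb{R}^n$. Then
\begin{equation}
{\bf Y} = \sum_{u=1}^K {\bf X}_u + {\bf Z} \text, \qquad {\bf X}_u =
{\bf X}_u(O_u) \text, \qquad \|{\bf X}_u\|^2 \leq nP_u \text,
\label{EQ:Setting}
\end{equation}
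where ${\bf Z}$ is standard Gaussian and independent of $W$ and all
the $O_u$. The noises at the feeders are independent, so
\begin{align*}
I(W;O_B) &= \sum_{u \in B} I(W;O_u) - \TC(O_B) \leq n_0\, c(B) -
\TC(O_B) \text, \\
I(W;{\bf Y}|O_B) &\leq h({\bf Y}|O_B) - h({\bf Z}) = \frac n2 \log
\EP({\bf Y}|O_B) \text.
\end{align*}
If $B$ contains a member of $\mathcal{B}$, some destination observes
only a function of $(O_B,{\bf Y})$ and its own noise. By Fano's
inequality, a reliable sequence of codes of rate $R$ satisfies, for
every such $B$,
\begin{equation}
R \leq c(B) + \frac M2 F(B) + o(1) \text, \qquad F(B) \triangleq \log
\EP({\bf Y}|O_B) - \frac2n \TC(O_B) \text. \label{EQ:Fano}
\end{equation}

The next two lemmas hold in the setting (\ref{EQ:Setting}), for every
$n$.

\begin{lemma} \label{LEM:Group}
Let $A$ and $B$ be disjoint sets of feeders, where $A$ consists of $k
\geq 1$ feeders of power $P$. Let $\sqrt{P'} = \sqrt P + 1 + \sum_{u
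\notin A \cup B} \sqrt{P_u}$. Then
\begin{equation*}
\log \EP({\bf Y}|O_B) - \frac2n \TC(O_A) \leq \log \frac{4kP'}{e}
\text.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{APP:Group}.
\end{IEEEproof}

\begin{lemma} \label{LEM:Average}
Let all feeders have power $P$, and let $\sqrt{P'} = \sqrt P + 1$. For
positive integers $a$ and $j$ with $a+j=K$, put $x = a/K$, $y = j/K$,
and $\mu = \frac{jK}{(a+1)(K+1)}$. Then
\begin{equation*}
\avg_{|B|=j} F(B) \leq \log \frac{KP' e^{-x}}{y(1+\mu)} \text.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{APP:Average}.
\end{IEEEproof}

To prove part b), give all feeders the same power $P$ and the same
capacity $c = M\,C(K^2P)$.

\vspace{2mm}{\bf \em The relaxed cut-set bound}\vspace{2mm}

Let $a$ be the integer nearest to $K/\varphi$, and let $\mathcal{B}$
consist of all sets of size $j = K-a$. In (\ref{EQ:ThreeHopCut}), a
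set with $|T| > j$ has value at least $(j+1)c$, so $\bar C_1 \geq jc +
M\,C(a^2P)$. Averaging (\ref{EQ:Fano}) over $\mathcal{B}$ and applying
Lemma \ref{LEM:Average}, we get
\begin{equation}
\bar C_1 - C^* \geq \frac M2 \log \left( \frac{P}{P'}\, K x^2 y
(1+\mu) e^x \right) \text. \label{EQ:RelaxedGap}
\end{equation}
Now $x(1+\mu) = x + y \frac{a}{a+1} \frac{K}{K+1} \geq 1 -
\frac{y(1+x)}{xK}$. With $f(x) = x(1-x)e^x$, this gives
\begin{equation*}
K x^2 y (1+\mu) e^x \geq K f(x) - (1-x)^2(1+x)e^x \text.
\end{equation*}
We have $f(1/\varphi) = \kappa_1$ and $f'(1/\varphi) = 0$. Since $K
\geq 5$ and $|x - 1/\varphi| \leq \frac1{2K}$, the point $x$ lies in
$[0.5,0.72]$, where $|f''(x)| = (3x+x^2)e^x < 6$. Hence $Kf(x) \geq
\kappa_1 K - \frac{3}{4K} \geq \kappa_1 K - 0.15$. The function
$(1-x)^2(1+x)e^x$ decreases on $[0,1]$ and is below $0.62$ at $x=0.5$.
So $K x^2 y (1+\mu) e^x \geq \kappa_1 K - 0.77$. Since $P'/P \to 1$ as
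$P \to \infty$, (\ref{EQ:RelaxedGap}) implies (\ref{EQ:Converse}) for
$i=1$ when $P$ is large.

\vspace{2mm}{\bf \em The cut-set bound}\vspace{2mm}

Let $A_1$ and $A_2$ be disjoint sets of $k = \lfloor K/2 \rfloor$
feeders, and let $\mathcal{B} = \{A_1^c, A_2^c\}$. Choose $\Sigma$ so
that the inputs are identical within $A_1$, identical within $A_2$,
and otherwise independent. Then $\tau_2(A_1) = \tau_2(A_2) = k^2P$,
and (\ref{EQ:ThreeHopCut}) gives $\bar C_2 \geq (K-k)c + M\,C(k^2P)$.
Since $A_1 \subseteq A_2^c$ and $A_2 \subseteq A_1^c$, Lemma
\ref{LEM:Group} yields
\begin{equation*}
F(A_1^c) + F(A_2^c) \leq \sum_{l=1}^2 \left( \log \EP({\bf
Y}|O_{A_l^c}) - \frac2n \TC(O_{A_l}) \right) \leq 2 \log
\frac{4kP'}{e} \text,
\end{equation*}
with $\sqrt{P'} = \sqrt P + 1$. By (\ref{EQ:Fano}), $\bar C_2 - C^*
\geq \frac M2 \log \left( \frac{P}{P'} \cdot \frac{ek}{4} \right)$. As
$ek/4 \geq \kappa_2 (K-1) > \kappa_2 K - 1$, we obtain
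(\ref{EQ:Converse}) for $i=2$ when $P$ is large. This completes the
proof of Theorem \ref{TH:Main}.

\section{Networks with a single destination} \label{SEC:Unicast}

In the examples above, the dependence that helps one destination hurts
another. With unequal powers, the same conflict arises between
different cuts of a single destination.

\begin{theorem} \label{TH:Unicast}
a) Let $K = 2^L - 1$ with $L \geq 2$, and let $M \geq 1$. There is a
three-hop network with $K$ feeders, $M$ collectors, and one
destination, for which
\begin{equation*}
\bar C_2 - C^* \geq \frac M2 \log \frac{e(K+1)}{16} \text.
\end{equation*}

\noindent b) For $i \in \{1,2\}$, the supremum of $\bar C_i - C^*$
over Gaussian relay networks with interference that have $N$ nodes is
\begin{equation*}
\frac N2 \log \frac{N}{\log N} + O(N) \text.
\end{equation*}
The same holds for the supremum over networks with one destination.
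\end{theorem}

\subsection{A network with nested tight cuts}

Let $\mathcal{B} = \{\emptyset\}$. Split the feeders into groups $A_1,
\ldots, A_L$, where $A_l$ has $k_l = 2^{l-1}$ members, each of power
$p^l$, and $p$ is large. Put $H_0 = 0$ and $H_l = C(k_l^2 p^l)$. Each
feeder in $A_l$ gets capacity $M(H_l - H_{l-1})/k_l$. For $0 \leq l
\leq L$, the set $B_l = A_{l+1} \cup \cdots \cup A_L$ then has $c(B_l)
= M(H_L - H_l)$.

In (\ref{EQ:ThreeHopCut}), let the inputs be independent across groups
and have correlation coefficient $1-\epsilon$ within a group. The set
$T = B_0$ has value $MH_L$. For any other $T$, let $l$ be the largest
index with $A_l \not\subseteq T$. If $T \cap A_l = \emptyset$, then
$\tau_2(T^c) \geq (1-\epsilon) k_l^2 p^l$, and the value is at least
$MH_L + \frac M2 \log(1-\epsilon)$. Otherwise, $\tau_2(T^c) \geq
\epsilon p^l$, and the value is at least
\begin{equation*}
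MH_L + \frac{M(H_l - H_{l-1})}{k_l} + \frac M2 \log
\frac{\epsilon}{k_l^2} \text,
\end{equation*}
which exceeds $MH_L$ for large $p$. Thus, for fixed $\epsilon$ and all
large $p$,
\begin{equation}
\bar C_2 \geq MH_L + \frac M2 \log(1-\epsilon) \text.
\label{EQ:UniCut}
\end{equation}

Next, take the weights $w_0 = 2^{-L}$ and $w_l = 2^{l-1-L}$ for $1
\leq l \leq L$. They sum to one, and $w_0 + \cdots + w_{l-1} = w_l$.
We have $\EP({\bf Y}|O_{B_0}) = 1$ and $\TC(O_{B_l}) \geq \sum_{l' >
l} \TC(O_{A_{l'}})$. Lemma \ref{LEM:Group} therefore gives
\begin{equation*}
\sum_{l=0}^L w_l F(B_l) \leq \sum_{l=1}^L w_l \left( \log \EP({\bf
Y}|O_{B_l}) - \frac2n \TC(O_{A_l}) \right) \leq \sum_{l=1}^L w_l \log
\frac{4k_l P_l'}{e} \text,
\end{equation*}
where $P_l'/p^l \to 1$ as $p \to \infty$. Averaging (\ref{EQ:Fano})
with these weights,
\begin{equation*}
MH_L - C^* \geq \frac M2 \sum_{l=1}^L w_l \log \left( \frac{p^l}{P_l'}
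\cdot \frac{e k_l}{4} \right) \text.
\end{equation*}
As $p \to \infty$, the sum tends to
\begin{equation*}
(L - 2 + 2^{1-L}) \log 2 + (1 - 2^{-L}) \log \frac e4 > \log \frac{e\,
2^L}{16} \text.
\end{equation*}
With (\ref{EQ:UniCut}), choosing $\epsilon$ small and then $p$ large
proves part a).

\subsection{Largest gap for a given number of nodes}

For the lower bound in part b), choose $L$ with $\frac{N}{2\log N} <
2^L \leq \frac{N}{\log N}$, and apply part a) with $M = N - K - 2$.
For large $N$, the gap is at least
\begin{equation*}
\frac12 \left( N - \frac{N}{\log N} - 1 \right) \log \frac{eN}{32 \log
N} = \frac N2 \log \frac{N}{\log N} - O(N) \text.
\end{equation*}

For the upper bound, use at every node the Gaussian local code with
diagonal $\Sigma'$ and $q = (\log N)/N \leq 1$. Then $d_B = 1$, so the
nodes of a cut $S$ lose nothing. For $v \in S^c$ and $A =
\Delta_S(v)$,
\begin{equation*}
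1 + \tau_1(A) \leq 1 + |S| P_A \leq \max\{|S|,1/q\}\, (P_A + q) \text.
\end{equation*}
By (\ref{EQ:Value}) and Theorem \ref{TH:Ach},
\begin{equation*}
\bar C_1 - C^* \leq \max_{S \in \Gamma} \frac{N - |S|}{2} \log \left(
2 \max \left\{ |S|, \frac{N}{\log N} \right\} \right) \leq \frac N2
\log \frac{2N}{\log N} \text.
\end{equation*}
The last step is clear if $|S| \leq N/\log N$. If $|S| = tN/\log N$
with $t > 1$, then $|S| \geq \sqrt N$, and the step follows from $|S|
\log (2|S|) \geq tN/2 \geq N \log t$. Since $\bar C_2 \leq \bar C_1$,
part b) is proved.

\section{Conclusion} \label{SEC:Conclusion}

We replaced the loss $\log K$ per node of \cite{NCL} by $\frac12
\log(\kappa_i K + O(1))$ and showed that no coding scheme can improve
the constants $\kappa_1$ and $\kappa_2$. In contrast with
single-antenna networks, the worst-case gap in this model grows faster
than linearly in the number of nodes.

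Three questions are not settled here. First, our bounds differ by a
bounded term inside the logarithm, so they do not give the exact loss
at a fixed small degree. Second, for a single destination we found the
loss per node only up to an additive constant. Third, our codes are
random, and it would be useful to reach the same gap with structured
codes like those of \cite{NCL}.

\appendix

\subsection{Transport to a Gaussian vector} \label{APP:Transport}

Throughout the Appendix we work in the setting (\ref{EQ:Setting}). The
first lemma uses the triangular transport map, as in \cite{Talagrand,
Rioul}.

\begin{lemma} \label{LEM:Transport}
For every set $B$ of feeders, there is a standard Gaussian vector
${\bf G}_B \in \mathbb{R}^n$ that is independent of $O_B$, is an
invertible function of ${\bf Y}$ for each value of $O_B$, and
satisfies
\begin{equation*}
\sum_{u \notin B} E \langle {\bf G}_B, {\bf X}_u \rangle \geq n \left(
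\sqrt{\EP({\bf Y}|O_B)} - 1 \right) \text.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Given $O_B$ and $Y_1, \ldots, Y_{t-1}$, the coordinate $Y_t$ is a
bounded variable plus independent Gaussian noise. It therefore has a
positive continuous conditional density $f_t$. Let $\phi_t$ be the
increasing bijection of $\mathbb{R}$ that carries the standard
Gaussian density $f_0$ to $f_t$, and put $G_t = \phi_t^{-1}(Y_t)$.
Then $G_t$ is standard Gaussian and independent of $(O_B, Y_1, \ldots,
Y_{t-1})$. So ${\bf G}_B = (G_1,\ldots,G_n)$ has the stated law,
independence, and invertibility.

We have $\phi_t'(G_t) = f_0(G_t)/f_t(Y_t)$, and Gaussian integration
by parts gives $E[G_t Y_t] = E\, \phi_t'(G_t)$. By Jensen's inequality
and the chain rule,
\begin{equation*}
\frac1n E \langle {\bf G}_B, {\bf Y} \rangle \geq \exp \left( \frac1n
\sum_{t=1}^n E \log \frac{f_0(G_t)}{f_t(Y_t)} \right) = \sqrt{\EP({\bf
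Y}|O_B)} \text.
\end{equation*}
Finally, $E \langle {\bf G}_B, {\bf X}_u \rangle = 0$ for $u \in B$ by
independence, and $E \langle {\bf G}_B, {\bf Z} \rangle \leq n$ by the
Cauchy--Schwarz inequality.
\end{IEEEproof}

The second lemma is the Gaussian rate-distortion bound in averaged
form.

\begin{lemma} \label{LEM:Corr}
Consider finitely many pairs $({\bf G},u)$, each made of a standard
Gaussian vector and a feeder of power $P$. If $\avg E \langle {\bf G},
{\bf X}_u \rangle \geq n \rho \sqrt P$ with $\rho \geq 0$, then $\rho
\leq 1$ and
\begin{equation*}
\avg \frac2n I(O_u;{\bf G}) \geq -\log(1-\rho^2) \geq \rho^2 \text.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
By the maximum entropy bound, $e^{-\frac2n I(O_u;{\bf G})} = \EP({\bf
G}|O_u) \leq \frac1n E \| {\bf G} - \rho {\bf X}_u/\sqrt P \|^2$. The
average of the right side is at most $1 - \rho^2$, and the logarithm
is concave.
\end{IEEEproof}

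We also use the inequality behind Ozarow's method \cite{Ozarow,
KangLiu}. For an auxiliary vector $\tilde{\bf G}$,
\begin{equation}
\TC(O_B) \geq \sum_{u \in B} I(O_u;\tilde{\bf G}) - I(O_B;\tilde{\bf
G}) \text, \label{EQ:Ozarow}
\end{equation}
because the difference of the two sides is the conditional total
correlation of $O_B$ given $\tilde{\bf G}$. Below, ${\bf G}'$ denotes
a standard Gaussian vector independent of everything else.

\subsection{Proof of Lemma \ref{LEM:Group}} \label{APP:Group}

Write $\EP = \EP({\bf Y}|O_B)$. If $\EP < P'$, the claim holds since
$4k/e > 1$. Otherwise, Lemma \ref{LEM:Transport} and the
Cauchy--Schwarz inequality for the feeders outside $A \cup B$ give
\begin{equation*}
\frac1n \sum_{u \in A} E \langle {\bf G}_B, {\bf X}_u \rangle \geq
\sqrt{\EP} - \left( \sqrt{P'} - \sqrt P \right) \geq \sqrt{\EP P/P'}
\text.
\end{equation*}
Let $\nu = \EP/(kP')$ and $\tilde{\bf G} = ({\bf G}_B + {\bf
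G}')/\sqrt2$. Lemma \ref{LEM:Corr} applies to the pairs $(\tilde{\bf
G},u)$, $u \in A$, with $\rho^2 = \nu/(2k)$. Hence $\frac2n \sum_{u
\in A} I(O_u;\tilde{\bf G}) \geq \nu/2$. By data processing,
$I(O_A;\tilde{\bf G}) \leq I({\bf G}_B;\tilde{\bf G}) = \frac n2 \log
2$. From (\ref{EQ:Ozarow}), we conclude that
\begin{equation*}
\log \EP - \frac2n \TC(O_A) \leq \log (kP') + \log \nu - \frac\nu2 +
\log 2 \leq \log \frac{4kP'}{e} \text,
\end{equation*}
where the maximum over $\nu$ is at $\nu = 2$. \hfill$\Box$

\subsection{Proof of Lemma \ref{LEM:Average}} \label{APP:Average}

For $0 \leq l \leq j$, define $\EP_l$ by $\log \EP_l = \avg_{|B|=l}
\log \EP({\bf Y}|O_B)$. Then $\EP_0 \geq \cdots \geq \EP_j \geq 1$.
Since $1+\mu \leq 1/x$ and $e^{-x} \geq y$, the right side of the
lemma is at least $\log (aP') \geq \log P'$. We may therefore assume
$\EP_j \geq P'$.

\vspace{2mm}{\bf \em Revealing the feeders one at a time}\vspace{2mm}

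Fix $l < j$, and average over the pairs $(B,u)$ with $|B| = l$ and $u
\notin B$. Lemma \ref{LEM:Transport}, the inequality of the arithmetic
and geometric means, and $\EP_l \geq P'$ give
\begin{equation}
\avg \frac1n E \langle {\bf G}_B, {\bf X}_u \rangle \geq
\frac{\sqrt{\EP_l} - 1}{K-l} \geq \rho_l \sqrt P \text, \qquad \rho_l
\triangleq \frac{\sqrt{\EP_l/P'}}{K-l} \text. \label{EQ:Rho}
\end{equation}
By the invertibility and independence in Lemma \ref{LEM:Transport},
\begin{equation*}
I(O_u;{\bf Y}|O_B) = I(O_u,O_B;{\bf G}_B) \geq I(O_u;{\bf G}_B) \text.
\end{equation*}
The average of $\frac2n I(O_u;{\bf Y}|O_B)$ is $\log
(\EP_l/\EP_{l+1})$. So Lemma \ref{LEM:Corr} yields $\EP_{l+1} \leq
\EP_l (1-\rho_l^2)$, and thus
\begin{equation*}
\frac{1}{\EP_{l+1}} \geq \frac{1 + \rho_l^2}{\EP_l} = \frac{1}{\EP_l}
+ \frac{1}{P'(K-l)^2} \text.
\end{equation*}
Since $\sum_{l=0}^{j-1} (K-l)^{-2} \geq \frac{1}{a+1} - \frac{1}{K+1}
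= \mu/K$, summing over $l$ gives
\begin{equation}
\frac{1}{\EP_j} \geq \frac{1}{\EP_0} + \frac{\mu}{KP'} \text.
\label{EQ:Decay}
\end{equation}

\vspace{2mm}{\bf \em Lower bound on the total correlation}\vspace{2mm}

Let $\nu = \EP_0/(KP')$ and ${\bf G} = {\bf G}_\emptyset$. For $0 \leq
\theta < 1$, put $\tilde{\bf G} = \sqrt\theta\, {\bf G} +
\sqrt{1-\theta}\, {\bf G}'$. By (\ref{EQ:Rho}) with $l=0$ and Lemma
\ref{LEM:Corr},
\begin{equation}
\avg_{|B|=j} \frac2n \sum_{u \in B} I(O_u;\tilde{\bf G}) \geq j \theta
\rho_0^2 = \theta y \nu \text. \label{EQ:Singles}
\end{equation}
As ${\bf G}$ is an invertible function of ${\bf Y}$, we have
$I(O_B;{\bf G}) = I(O_B;{\bf Y})$, that is, $\EP({\bf G}|O_B) =
\EP({\bf Y}|O_B)/\EP_0$. The conditional entropy power inequality
states that $\EP({\bf A} + {\bf A}'|O) \geq \EP({\bf A}|O) + \EP({\bf
A}')$ when ${\bf A}'$ is independent of $({\bf A},O)$
\cite[Ch.~2]{ElGamalKim}. It gives
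\begin{equation*}
-\frac2n I(O_B;\tilde{\bf G}) = \log \EP(\tilde{\bf G}|O_B) \geq \log
\left( 1 - \theta + \theta\, \frac{\EP({\bf Y}|O_B)}{\EP_0} \right)
\text.
\end{equation*}
The right side is convex in $\log \EP({\bf Y}|O_B)$. Averaging over
$B$ and using (\ref{EQ:Ozarow}) and (\ref{EQ:Singles}), we obtain
\begin{equation}
\avg_{|B|=j} \frac2n \TC(O_B) \geq \theta y \nu + \log \left( 1 -
\theta + \theta\, \frac{\EP_j}{\EP_0} \right) \text. \label{EQ:TCLower}
\end{equation}

\vspace{2mm}{\bf \em Combining the two bounds}\vspace{2mm}

By (\ref{EQ:TCLower}) and then (\ref{EQ:Decay}),
\begin{align*}
\avg_{|B|=j} F(B) &\leq -\theta y \nu - \log \left(
\frac{1-\theta}{\EP_j} + \frac{\theta}{\EP_0} \right) \\
&\leq \log (KP') - \theta y \nu - \log \left( \frac1\nu + (1-\theta)
\mu \right) \text.
\end{align*}
If $\nu \geq 1$, choose $\theta = 1 - 1/\nu$. The bound becomes
\begin{equation*}
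\log \frac{KP'}{1+\mu} + \log \nu - y(\nu-1) \leq \log
\frac{KP'}{1+\mu} + \log \frac{e^{-x}}{y} \text,
\end{equation*}
where the maximum over $\nu$ is at $\nu = 1/y$. If $\nu < 1$, choose
$\theta = 0$. The bound is then at most $\log \frac{KP'}{1+\mu}$,
which suffices because $e^{-x} \geq y$. \hfill$\Box$

\end{document}
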